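# Stability of spinning D3-branes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Near-extremal spinning D3-branes become unstable before they reach the boundary of thermodynamic stability. For arbitrary angular momenta we prove that a bar-shaped deformation grows exponentially whenever $2\pi j_i\ge s$ in some plane, a condition which holds on the whole thermodynamic boundary. The same is true of M2-branes and M5-branes. For D3-branes with one angular momentum we find the sharp limit in five-dimensional $SO(6)$ gauged supergravity. Allowing all fields of that theory and all wavelengths, a growing mode exists if and only if $(2\pi j/s)^2>\kappa_*$, where $0.91<\kappa_*<0.92$. Thermodynamics would put the limit at $2$.

## 1 Introduction

At strong coupling, a hot stack of $N$ D3-branes is described by a black three-brane, and transverse rotation of the brane corresponds to a density of R-charge in ${\cal N}=4$ super-Yang-Mills theory. Gubser [1] showed that with one angular momentum the brane is thermodynamically stable only for
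$$
\kappa\equiv\Big(\frac{2\pi j}{s}\Big)^2\le 2 , \tag{1}
$$
where $j$ and $s$ are the densities of angular momentum and entropy. He found that a specific heat diverges with exponent $1/2$ at the boundary, and asked whether the scalars develop a diverging correlation length that would announce their condensation. The critical behavior, and the extension to several angular momenta and to M-branes, were worked out in [2–5].

Gubser and Mitra [6] conjectured that thermodynamic and dynamical stability of black branes coincide. The direction from thermodynamic to dynamical instability is well understood [7]. For spinning D3-branes the unstable diffusion modes were exhibited in [8], and striped solutions which branch from them were constructed in [9].

The converse can fail when there is an order parameter that is not a conserved density [10], such as a charged scalar [11]. For D3-branes the evidence has been numerical. With three equal charges, the scalars of dimension three condense only beyond the thermodynamic boundary [12], while other charged scalars condense earlier, as noted in [9]. The scalar of dimension two was studied for equal charges in [13,14], and for spherical black holes with one charge or two equal charges in [15]. As far as we know, it has not been determined whether any part of the thermodynamic boundary can be reached for general angular momenta, and no sharp range of stability has been proved for the brane of [1].

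We have three goals.

1. In sections 2 and 3 we show that **every brane with $2\pi j_i\ge s$ for some $i$ has an exponentially growing mode.** It follows that the entire boundary of thermodynamic stability lies in the interior of a dynamically unstable region. The mode is the charged scalar of [13–15]. We call it a bar mode, by analogy with the bar modes of Myers-Perry black holes [16].
2. In section 3.2 we show that with one angular momentum **this mode grows exactly when $\kappa>\kappa_*$, with $0.91<\kappa_*<0.92$.**
3. In section 4 we show that **no other perturbation of $SO(6)$ gauged supergravity grows, at any wavelength, for $0<\kappa\le1$.** So $\kappa\le\kappa_*$ replaces (1) as the exact condition for mode stability in that theory.

The instability lifts to ten dimensions. The stability statement concerns the five-dimensional theory, and does not cover the remaining fields of type IIB supergravity.

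## 2 Spinning three-branes and their thermodynamics

The metric and five-form of type IIB supergravity have a consistent reduction on $S^5$ [17]. Its fields are the metric, $SO(6)$ gauge fields $A^{ab}$, and a symmetric unimodular matrix $M$ of scalars. With unit AdS radius,
$$
{\cal L}=R-\tfrac14{\rm tr}(M^{-1}DM)^2-\tfrac18M^{-1}_{ac}M^{-1}_{bd}F^{ab}_{\mu\nu}F^{cd\,\mu\nu}-V+{\cal L}_{CS},\qquad V={\rm tr}M^2-\tfrac12({\rm tr}M)^2 . \tag{2}
$$
For the Cartan fields $A_1=A^{12}$, $A_2=A^{34}$, $A_3=A^{56}$, the Chern-Simons term is $-F_1\wedge F_2\wedge A_3$.

Near-extremal spinning D3-branes reduce to the following solutions [18]. We scale the horizon to $y=1$ and define
$$
x=y-1,\quad y_i=y+\kappa_i,\quad P=y_1y_2y_3,\quad m=P(1),\quad \Delta=P-my ,
$$
with $\kappa_i\ge0$. Then
$$
ds^2=-\frac{\Delta\,dt^2}{P^{2/3}}+P^{1/3}\Big(\frac{dy^2}{4\Delta}+d\vec z^{\,2}\Big),\qquad X_i=\frac{P^{1/3}}{y_i},\qquad A_i=\frac{\Omega_i x}{y_i},\qquad \Omega_i=\frac{\sqrt{m\kappa_i}}{1+\kappa_i}. \tag{3}
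$$
Here $M={\rm diag}(X_1,X_1,X_2,X_2,X_3,X_3)$, and $A_i$ now denotes the time component. We always assume that the temperature $T=\Delta'(1)/2\pi\sqrt m$ is positive. The energy density $e$ and the parameters $\kappa_i$ are given by
$$
e=\frac{3\,s^{4/3}}{2(2\pi N)^{2/3}}\prod_i(1+\kappa_i)^{1/3},\qquad \kappa_i=\Big(\frac{2\pi j_i}{s}\Big)^2 . \tag{4}
$$

Thermodynamic stability is convexity of $e(s,j_i)$. The one fact we need is that *the Hessian of $e$ is positive definite whenever all $\kappa_i<1$.* Indeed, $\log(1+a^2)$ has positive second derivative for $|a|<1$, so $G(\vec a)=\prod_i(1+a_i^2)^{1/4}$ has positive definite Hessian in the open unit cube. The Hessian of $sG(2\pi\vec j/s)$ is then nonnegative, and is null only along rays through the origin. Raising this function to the power $4/3$ removes the null direction and gives (4) up to a constant. Thus every thermodynamically marginal or unstable brane has some $\kappa_i\ge1$.

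By a *growing mode* we mean a solution of the linearized equations which is proportional to $e^{-i\omega t+ikz}$, with $z=z_3$, $k$ real and ${\rm Im}\,\omega>0$. It must be regular on the future horizon, turn on no source at infinity, and not be pure gauge.

## 3 The bar mode

Let $\psi=(\delta M_{11}-\delta M_{22}+2i\,\delta M_{12})/2X_1$. This field deforms the circles of the first rotation plane into ellipses. It is dual to ${\rm tr}\,Z_1^2$, where $Z_1$ is the complex world-volume scalar in that plane. No other field has charges $(2,0,0)$, so it decouples:
$$
(\nabla-2iA_1dt)^2\psi+2X_1({\rm tr}M-4X_1)\psi=0 . \tag{5}
$$
On the background (3), with primes denoting $d/dy$,
$$
(\Delta\psi')'+\Big[\frac P\Delta\Big(\frac\omega2+A_1\Big)^2+y_1\Big(\frac P{y_1^2}\Big)'-\frac{k^2}4\Big]\psi=0 . \tag{6}
$$

If $m$ is set to zero, (3) describes branes spread out on the Coulomb branch [19], and $\psi=1/y_1$ is an exact static solution with $k=0$. This suggests writing $\psi=g/y_1$, which gives
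$$
y_1^2\Big(\frac{\Delta g'}{y_1^2}\Big)'+\Big[\frac P\Delta\Big(\frac\omega2+A_1\Big)^2+W-\frac{k^2}4\Big]g=0,\qquad W=\frac{m(\kappa_1-y)}{y_1^2}. \tag{7}
$$
At infinity the solutions behave as $1$ and $\log y$. The logarithm is the source, so $g$ must be bounded. At the horizon we require $g\sim x^{-i\omega/4\pi T}$.

### 3.1 A criterion for instability

Put $d\sigma=dy/y_1^2$. At $\omega=0$, and in the coordinate $1/y_1$, (7) is a Sturm-Liouville problem of Legendre type for $\lambda=k^2/4$. Its eigenvalues $\lambda_1>\lambda_2>\dots$ are simple, and
$$
\lambda_1=\max_g\frac{\int d\sigma\,\big[(PA_1^2/\Delta+W)|g|^2-\Delta|g'|^2\big]}{\int d\sigma\,|g|^2}. \tag{8}
$$

Because (7) has a term linear in $\omega$, negative static energy does not immediately imply growth. Absorption by the horizon supplies the link, much as radiation does for rotating stars [20]. We claim that *the number of growing modes with wave number $k$, counted with multiplicity, equals the number of eigenvalues $\lambda_n>k^2/4$.*

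Let ${\cal W}(\omega,k^2)$ be the Wronskian of the Frobenius solutions that satisfy the two boundary conditions. It is holomorphic for ${\rm Im}\,\omega>-2\pi T$, and the modes are its zeros. We follow these zeros as $k^2$ decreases.

First suppose ${\rm Im}\,\omega>0$. Multiplying (7) by $\bar g$ and integrating gives
$$
\int d\sigma\,\frac P\Delta\Big(\frac\omega2+A_1\Big)^2|g|^2=\int d\sigma\Big[\Delta|g'|^2+\Big(\frac{k^2}4-W\Big)|g|^2\Big]. \tag{9}
$$
The imaginary part says that $-{\rm Re}\,\omega/2$ is the average of $A_1$ with weight $P|g|^2/\Delta$, so $|{\rm Re}\,\omega|\le2\Omega_1$. Since $P/\Delta>1$, the real part gives $({\rm Im}\,\omega)^2\le4\Omega_1^2+4\max|W|$. The zeros in the upper half plane therefore stay in a bounded set. The real part can also be written
$$
\int d\sigma\Big[\Delta|g'|^2+\Big(\frac{k^2}4-W-\frac{PA_1^2}\Delta\Big)|g|^2\Big]=-\frac{|\omega|^2}4\int d\sigma\,\frac P\Delta|g|^2<0 .
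$$
Hence there are no such zeros for $k^2/4\ge\lambda_1$.

Next, there are no zeros at real $\omega\ne0$. The flux ${\rm Im}(\Delta\bar gg'/y_1^2)$ would be independent of $y$, zero at infinity, and nonzero at the horizon.

Zeros can therefore cross the real axis only at $\omega=0$, which requires $k^2/4=\lambda_n$. Let $g_n$ be the real normalized eigenfunction. Differentiate (7) with respect to $\omega$ and $k^2$, and apply Green's identity, using $\Delta g'/g\to-i\omega\sqrt m/2$ at the horizon. To first order,
$$
{\cal W}\propto\omega\Big[\int d\sigma\,\frac{PA_1}\Delta g_n^2+\frac{i\sqrt m\,g_n(1)^2}{2(1+\kappa_1)^2}\Big]-\Big(\frac{k^2}4-\lambda_n\Big). \tag{10}
$$
A nonzero regular Frobenius solution has $g_n(1)\neq0$, so the bracket has positive imaginary part. Exactly one zero enters the upper half plane as $k^2/4$ decreases through $\lambda_n$. The argument principle now proves the claim.

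Variational formulas like (8) are a familiar tool for holographic superconductors [21]. Here the Coulomb branch profile $g=1$ suffices. Using $P/\Delta>1$, we find for $\kappa_1>0$
$$
\lambda_1\ge(1+\kappa_1)\int d\sigma\Big(\frac{PA_1^2}\Delta+W\Big)>(1+\kappa_1)\int d\sigma\,(A_1^2+W)=\frac{m(\kappa_1-1)}{2(1+\kappa_1)^2}. \tag{11}
$$
The three planes are on an equal footing, so we have shown that
$$
\boxed{\ 2\pi j_i\ge s\ \text{ for some } i\quad\Longrightarrow\quad\text{there are growing modes for all sufficiently small } k .\ } \tag{12}
$$

By section 2, this covers every point of the thermodynamic boundary. The first integral in (11) is continuous in the $\kappa_i$, so it remains positive in a neighborhood of each such point. The thermodynamic boundary is thus lined everywhere with branes that are thermodynamically stable and dynamically unstable.

### 3.2 The threshold for one angular momentum

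Now take $\kappa_1=\kappa>0$ and $\kappa_2=\kappa_3=0$, so that
$$
m=1+\kappa,\qquad \Delta=xy(y+m),\qquad \Omega^2=\kappa/m,\qquad A'=\Omega m/y_1^2 . \tag{13}
$$
We drop the index on $A$ and $\Omega$. Substituting $\psi=f/(y+m)$ in (6), with $\varrho=(m+1)/(y+m)$ and $Y=m+1-m\varrho$, turns the static problem into
$$
\frac d{d\varrho}\Big[\varrho(1-\varrho)Y\frac{df}{d\varrho}\Big]+\Big(\varrho-\frac1m\Big)f=\lambda f,\qquad0\le\varrho\le1 . \tag{14}
$$

The eigenvalue $\lambda_1$ has at most one zero for $m\le2$. At a zero, the normalized eigenfunction obeys $\int\varrho(1-\varrho)Yf_\varrho^2\le1-1/m$. Since $Y\ge(m+1)(1-\varrho)$,
$$
\frac{d\lambda_1}{dm}=\frac1{m^2}-\int\varrho(1-\varrho)^2f_\varrho^2\,d\varrho\ge\frac1{m^2}-\frac{m-1}{m(m+1)}>0 . \tag{15}
$$
For $m\ge2$ we already know that $\lambda_1>0$.

To locate the zero, set $f=Y^{-1/(2m)}\tilde f$, and let $\langle\cdot\rangle$ be the average over $\varrho$ with weight $Y^{-1/m}$. Then
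$$
\lambda_1=\frac12-\frac1m+\max_{\langle\tilde f^2\rangle=1}\big\langle F\tilde f^2-\varrho(1-\varrho)Y\tilde f_\varrho^2\big\rangle,\qquad F=\frac{\varrho(1-\varrho)}{4Y}.
$$
We have $0\le F<1/20$, because $Y\ge2-\varrho$. Also $Y^{-1/m}\le1\le Y^{1-1/m}$, so comparison with the Legendre operator shows that the derivative term is at least twice the variance of $\tilde f$. Splitting $\tilde f$ into its mean and a remainder, we see that the maximum exceeds $\langle F\rangle$ by at most ${\rm Var}(F)/(2-\frac1{20})$. As ${\rm Var}(F)\le1/1600$,
$$
0\le\lambda_1-\Big(\langle F\rangle+\frac12-\frac1m\Big)<\frac1{3000}. \tag{16}
$$
The average is elementary:
$$
\langle F\rangle=\frac{(m+2)I_1-I_2-(m+1)I_0}{4m^2I_1},\qquad I_n=\frac{(m+1)^{n-1/m}-1}{n-1/m}.
$$
To four decimal places, $\langle F\rangle$ is $0.0228$ at $m=1.91$ and $0.0227$ at $m=1.92$, while $1/m-1/2$ is $0.0236$ and $0.0208$. So the bar mode grows exactly when $\kappa>\kappa_*$, where
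$$
0.91<\kappa_*<0.92 . \tag{17}
$$

### 3.3 M2-branes and M5-branes

Equation (5) also governs the corresponding scalar of the maximal gauged supergravities in four and seven dimensions, at unit gauge coupling [22]. On the spinning M-brane backgrounds [18], it again reduces to (6), after a constant rescaling of $\omega$ and $A_1$. The only change is in $P$:
$$
P=y_1y_2y_3y_4\quad(\text{M2},\ y=r),\qquad P=y^{1/2}y_1y_2\quad(\text{M5},\ y=r^4).
$$
The source-free condition is $\Delta g'/y_1^2\to0$. For M2-branes this is the supersymmetric boundary condition, the one obeyed by the Coulomb branch deformation $g=1$. The counting argument and the estimate (11) go through unchanged.

The energy densities are proportional to $s^{3/2}\prod(1+\kappa_i)^{1/4}$ and $s^{6/5}\prod(1+\kappa_i)^{2/5}$, again with $\kappa_i=(2\pi j_i/s)^2$, so the convexity argument of section 2 applies as well. Thus (12), and its consequence for the thermodynamic boundary, hold for all three conformal branes.

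## 4 Stability below the threshold

We return to the D3-brane (13), with $0<\kappa\le1$, and show that $\psi$ is the only field that can grow. Under the unbroken $SO(4)\times U(1)$, the other perturbations of (2) are:

- scalars in the ${\bf 9}_0$;
- vectors in the ${\bf 6}_0$;
- coupled scalars and vectors in the ${\bf 4}_{\pm1}$;
- neutral singlets, which include the metric and split into helicities $2$, $1$ and $0$.

### 4.1 Matter fields and transverse gravitons

Every sector except the helicity zero singlets yields to one argument. Write the time component of each fluctuating vector as $\partial_t\chi$. The quadratic Lagrangian is then a nonnegative quadratic form in the velocities, plus a term linear in them, minus a static energy. Pairing the equations of motion with the conjugate fields and integrating gives
$$
\omega^2K+\omega B-U=0 , \tag{18}
$$
with $K\ge0$ and $B$ real. Here $U$ is the static energy with the time components of the fluctuating vectors set to zero. Surface terms vanish at infinity because there are no sources, and at the horizon because a growing mode decays there at fixed $t$. One exception is noted below.

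Dividing (18) by $\omega$ and taking the imaginary part gives $K+U/|\omega|^2=0$. It therefore suffices to prove $U\ge0$, since in each case $K=U=0$ leaves only pure gauge. We will use Hardy's inequality,
$$
\int xy|f'|^2dy\ge\frac14\int|f|^2dy , \tag{19}
$$
valid for bounded $f=O(1/y)$. It follows by expanding $\int xy|f'+f/2y|^2dy\geq 0$.

**The ${\bf 9}_0$.** Permuting the planes in (6) gives the static operator $(\Delta\psi')'+(y-k^2/4)\psi$. With $\psi=f/(y+m)$,
$$
U=\int\frac{dy}{(y+m)^2}\Big[\Delta|f'|^2+\Big(\frac{mx}{y+m}+\frac{k^2}4\Big)|f|^2\Big]\ge0 .
$$

**The ${\bf 6}_0$.** By symmetry it is enough to treat $(A_2\pm A_3)/\sqrt2$. The Chern-Simons term affects only transverse polarizations. For a circular polarization with profile $f$,
$$
U=\int dy\Big[\frac{2\Delta}{y_1}|f'|^2+\Big(\frac{k^2}{2y_1}\pm kA'\Big)|f|^2\Big]\ge\int dy\Big[2xy|f'|^2-\frac{\kappa m}{2y_1^3}|f|^2\Big].
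$$
This is positive by (19), since $\kappa m<y_1^3$.

**The ${\bf 4}_{\pm1}$.** For each $I=3,\dots,6$ there is a vector $f_\mu=A^{1I}_\mu+iA^{2I}_\mu$. We parameterize the accompanying scalar by a small complex angle $\theta$ through which the background $M$ is rotated. It is bounded at infinity. Choose the gauge $f_y=0$, with gauge parameter vanishing at infinity. A pure gauge piece can then survive at the horizon. Its only surface term comes from Gauss's law and is a real multiple of $\omega|\theta(1)|^2$, which we absorb into $B$.

The rotation gives $\theta$ a kinetic coefficient $(X_2-X_1)^2/X_1X_2=\kappa^2/yy_1$. It also multiplies the coefficient of $(F^{12})^2$ by $1-\kappa|\theta|^2/y_1$. Dropping the nonnegative terms with $\vec z$ gradients, namely the magnetic energy and the mass term for $\vec f-\vec\nabla\theta$, we obtain
$$
U\ge\int dy\Big[\frac{2\Delta}y|\vec f\,'|^2-\frac{\Omega^2x\,|\vec f|^2}{2y_1(y+m)}\Big]+2\kappa^2\int dy\Big[\frac{x(y+m)}{y_1}|\theta'|^2+\Big(\frac m{y_1^3}-\frac{\Omega^2x}{4y_1^2(y+m)}\Big)|\theta|^2\Big].
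$$
The first integral is positive by (19). The second integrand is at least $x|\theta'|^2+(m-x/4)|\theta|^2/y_1^3$. Subtract the derivative of $x|\theta|^2/2y_1^2$, a function which vanishes at both ends. What remains is
$$
x\Big|\theta'-\frac\theta{2y_1^2}\Big|^2+\Big(\frac{2m+x}{4y_1^3}-\frac x{4y_1^4}\Big)|\theta|^2 ,
$$
which is positive.

**Singlets of helicity 2 and 1.** The singlets are governed by
$$
{\cal L}=R-\tfrac12(\partial\phi)^2-V-\tfrac14ZF^2,\qquad V=-4H^{2/3}-8H^{-1/3},\qquad Z=H^{4/3}=e^{\alpha\phi}, \tag{20}
$$
where $\alpha=\sqrt{8/3}$, and $H=y_1/y$ on the background. The helicity two graviton is a massless scalar, so $U\geq0$.

For helicity one, reduce along the polarization direction $z_1$. This gives a Kaluza-Klein vector with field strength ${\cal F}$, and a scalar $f=\delta A_{z_1}$. With $\rho^2=P^{1/3}$, their Lagrangian is
$$
-\tfrac14\rho^2{\cal F}^2-\tfrac12Z\rho^{-2}(\partial f)^2-\tfrac12Zf\,F^{\mu\nu}{\cal F}_{\mu\nu}.
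$$
The background $F$ is electric, so the last term contributes only to $B$, and again $U\ge0$.

### 4.2 The sound channel

We now reduce the helicity zero singlets to three coupled fields, and show that a growing mode would imply a static mode with $k\neq0$. Reductions of this kind are known [23]. We derive one in a convenient gauge.

In this subsection primes denote derivatives with respect to proper distance $\ell$. Write the background as $-{\cal N}^2dt^2+d\ell^2+\rho^2d\vec z^{\,2}$, and define
$$
a=\frac{\rho'}\rho,\quad \mu=\frac{{\cal N}'}{\cal N}-a,\quad p=\phi',\quad w={\cal N}\rho^3,\quad {\cal E}=\frac{ZA'^2}{2{\cal N}^2},\quad q=\frac{k^2}{\rho^2}.
$$
Both $a$ and $\mu$ are positive. The background equations include
$$
V+{\cal E}=\tfrac12p^2-12a^2-6a\mu,\qquad a'=a\mu-\tfrac16p^2,\qquad p'+(4a+\mu)p=V_\phi-\alpha{\cal E}. \tag{21}
$$

Let $k\ne0$ and $\varphi=\delta\phi$. We bring the metric to the form
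$$
ds^2=-{\cal N}^2(1+\nu)^2dt^2+e^{2u}(d\ell+\beta dt)^2+\rho^2\big[e^{2c}(dz_1^2+dz_2^2)+e^{-4c}(dz+b\,d\ell)^2\big], \tag{22}
$$
subject to
$$
v\equiv-\partial_zb=3au-\tfrac12p\varphi . \tag{23}
$$
Condition (23) says that $\delta{\cal K}+\frac12p\varphi=0$, where ${\cal K}$ is the radial mean curvature of the surfaces of constant $t$ and $\ell$. A radial displacement changes this quantity by $q+3a\mu>0$ times the displacement, so (23) can always be imposed. A displacement in $z$ then fixes the area element, and one in $t$ removes $g_{tz}$. All three steps are algebraic, so no equation is lost by fixing the gauge in the action.

We dualize the gauge field by setting $Z*F=d\tilde\chi\wedge dz_1\wedge dz_2$, and let $\varepsilon$ be the fractional perturbation of $\partial_z\tilde\chi$. Below, products of perturbations are averaged over $z$.

The kinetic part of the ADM Lagrangian is $w/{\cal N}^2$ times
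$$
6\dot c^2-6a^2\beta^2+6a\beta(\dot u-\beta')+\frac{(\dot v-q\beta)^2}{2q}+\tfrac12(\dot\varphi-p\beta)^2+\frac{{\cal E}\dot\varepsilon^2}q .
$$
Integrating $\beta\beta'$ by parts and using (21) and (23), this becomes
$$
6\dot c^2+\tfrac12\dot\varphi^2+\frac{{\cal E}\dot\varepsilon^2}q+\frac{(\dot v+q\beta)^2}{2q}. \tag{24}
$$
So $\beta$ is auxiliary, and eliminating it removes the last term. The lapse $\nu$ imposes the linearized Hamiltonian constraint,
$$
q(u+2c)+\mu v={\cal E}\varepsilon . \tag{25}
$$
Equations (23) and (25) determine $u$ and $v$ algebraically in terms of $c$, $\varphi$ and $\varepsilon$, with denominator $q+3a\mu$.

To second order, and up to total derivatives, the potential energy is $w$ times
$$
\begin{aligned}
&e^{-u}\Big[6\big(c'-\tfrac v3\big)^2-\tfrac23(3a+v)^2-2(a+\mu)(3a+v)+\tfrac12(p+\varphi')^2-pv\varphi\Big]\\
&+e^u\Big[V(\phi+\varphi)+{\cal E}(1+\varepsilon)^2e^{-\alpha\varphi}\Big]+\frac{\cal E}q(\varepsilon'+v)^2+q\big(\tfrac12\varphi^2-2c^2-4cu\big).
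\end{aligned}
$$
By (21) and (23), its quadratic part is
$$
\begin{aligned}
{\cal U}={}&6\big(c'-\tfrac v3\big)^2+\tfrac12(\varphi'-pu)^2+\frac{\cal E}q(\varepsilon'+v)^2+q\big(\tfrac12\varphi^2-2c^2-4cu\big)\\
&+p'u\varphi+\big(\tfrac13p^2+\tfrac12V_{\phi\phi}+\tfrac12\alpha^2{\cal E}\big)\varphi^2+{\cal E}\varepsilon(\varepsilon+2u-2\alpha\varphi).
\end{aligned} \tag{26}
$$

Now let $\varrho=1/y$ and $\Psi=(yc,\,y\varphi,\,\varepsilon/k)$. At the horizon, $a$ and $p$ vanish like $\sqrt x$, while $a\mu$ is finite. At infinity, $a\to1$, $p\sim\varrho$, $\mu\sim\varrho^2$, ${\cal E}\sim\varrho^3$, and $u+2c=O(\varrho^2\Psi)$. After one total derivative is dropped from the $\varphi$ terms, $\int w\,{\cal U}\,d\ell$ takes the form
$$
U_k[\Psi]=\int_0^1d\varrho\,\Big[\varrho(1-\varrho)\big(\Psi_\varrho\cdot\mathsf A\Psi_\varrho+2\Psi_\varrho\cdot\mathsf B\Psi\big)+\Psi\cdot\mathsf C\Psi\Big]. \tag{27}
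$$
The matrices are analytic on $[0,1]$ and continuous in $k>0$, and $\mathsf A$ is positive and independent of $k$. This is a system of Legendre type. Its spectrum in $L^2(d\varrho)$ is discrete, its eigenfunctions are analytic at both ends, and its lowest eigenvalue is continuous in $k$. At large $k$, $\mathsf B$ stays bounded and $\mathsf C\ge{\rm const}\cdot k^2-O(k)$, the leading terms being $q(6c^2+\frac12\varphi^2)+{\cal E}\varepsilon^2$. So $U_k>0$ at large $k$.

For a growing mode, put $\gamma={\rm Im}\,\omega/4\pi T$. The radial displacement needed to reach (23) is $O(x^{\gamma-1/2})$ at the horizon and $O(1/y)$ at infinity. It enters $c$, $\varphi$ and $\varepsilon$ multiplied by $a$ or $p$. Hence $\Psi=O(x^\gamma)$ at the horizon and $\Psi$ is bounded at infinity. The reduced equations then give, with no surface terms,
$$
\omega^2\int d\ell\,\frac w{{\cal N}^2}\Big(6|c|^2+\tfrac12|\varphi|^2+\frac{\cal E}q|\varepsilon|^2\Big)=U_k[\Psi].
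$$
Growing modes are therefore excluded if $U_k\ge0$.

The case $k=0$ follows from the others. For an isotropic perturbation we use $\rho$ as radial coordinate, so that $c=v=0$. Charge conservation gives $\varepsilon=0$, and the $\beta$ equation gives $6au=p\varphi$. The energy of the remaining field $\varphi$ is the $k\to0$ limit of (26), taken with $c=\varepsilon=0$ and $\varphi$ of compact support, because then $v=O(k^2)$. Such functions are dense in the domain of a Legendre form, so nonnegativity passes to the limit.

Finally, suppose $U_k$ failed to be positive for some $k>0$. By continuity, its lowest eigenvalue would vanish at some nonzero wave number, giving a nontrivial static solution. The $u$ equation, $2(q+3a\mu)\nu=\partial{\cal U}/\partial u$ with $v$ given by (23), determines its lapse. Undoing the dualization gives $\delta A=\pm A'(\varepsilon'+v)/q$. Thus $\nu$, $c$, $\varphi$ and $\delta A$ would all be analytic in $1/y$ and vanish at infinity, and $\delta A$ would also vanish at the horizon. It remains to show that no such solution exists.

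### 4.3 Absence of static modes

For static fields there is a better gauge, analogous to the flat slicing of cosmological perturbation theory [24]. A radial displacement $-(\nu+2c)/\vartheta$, where $\vartheta=3a+\mu$, and a displacement in $z$ bring the metric to
$$
ds^2=-{\cal N}^2e^{-4\zeta}dt^2+\rho^2e^{2\zeta}(dz_1^2+dz_2^2)+e^{2u}d\ell^2+\rho^2(dz+b\,d\ell)^2 ,
$$
with new functions $u$ and $b$. Let $\eta=\delta\log H$. The fields $\Theta=(\zeta,\eta,\delta A)$ have the analyticity and falloff just described. They are the perturbations of a sigma model with coordinates $\Phi=({\cal Z},\log H,A)$ and metric
$$
G=6\,d{\cal Z}^2+\tfrac13(d\log H)^2-\frac Z{2|g_{tt}|}dA^2,\qquad {\cal Z}=\tfrac16\log\frac P\Delta+\zeta .
$$
With ${\cal D}=\partial_\ell-b\,\partial_z$, minus the static Lagrangian is
$$
we^{-u}\Big[G({\cal D}\Phi,{\cal D}\Phi)-2\vartheta(a-\partial_zb)-\tfrac23\vartheta^2\Big]+we^u\Big[V+\rho^{-2}G(\partial_z\Phi,\partial_z\Phi)\Big].
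$$

At quadratic order $b$ is a Lagrange multiplier, and it sets $\vartheta u=G(\partial_\ell\Phi,\Theta)$. The background equations give $\partial_\ell(w\vartheta)=-wV$. They also say that the first variation of $w[G(\partial_\ell\Phi,\partial_\ell\Phi)+V]$ equals $2\partial_\ell(w\vartheta u)$. After an integration by parts, the terms containing $u$ therefore sum to $w(2u\,\delta V+2Vu^2)$.

From here on primes again denote $d/dy$. Inserting the background, and writing $\upsilon=-2\zeta-\frac23\eta$, we find that a static mode is a stationary point of
$$
\begin{aligned}
Q[\Theta]=\int_1^\infty dy\,\Big\{&\Delta\big(6\zeta'^2+\tfrac13\eta'^2\big)-\tfrac12y_1^2\big(\delta A'^2-4A'\upsilon\,\delta A'+2A'^2\upsilon^2\big)\\
&+\frac{k^2}4\Big(6\zeta^2+\tfrac13\eta^2-\frac{y_1^2\,\delta A^2}{2\Delta}\Big)-\tfrac13h\eta^2-\tfrac43\kappa\eta u-\Delta''u^2\Big\}+\tfrac13\lim_{y\to\infty}y^2\eta^2 ,
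\end{aligned} \tag{28}
$$
where
$$
h=y+\tfrac23\kappa,\qquad -\Delta'u=\frac{2m(2y+\kappa)}{y_1}\zeta+\frac{2\kappa x(y+m)}{3y_1}\eta+\Omega m\,\delta A . \tag{29}
$$
The $\zeta$ equation reads $(\Delta\zeta')'=O(1/y)$, which together with analyticity improves the falloff to $\zeta=O(y^{-2})$. The last term of (28) then cancels the only surface term.

The form $Q$ is indefinite, so we split the solution as
$$
\Theta=\Theta_++\Theta_-,\qquad\Theta_+=(\zeta,\eta,A\upsilon),\qquad\Theta_-=(0,0,\delta A-A\upsilon).
$$
Stationarity in the direction $\Theta_+-\Theta_-$ gives $Q[\Theta_+]=Q[\Theta_-]$. By inspection, $Q[\Theta_-]<0$ unless $\Theta_-=0$. We will show that $Q[\Theta_+]>0$ unless $\Theta_+=0$, and this forces $\Theta=0$.

Define
$$
\tau=2+\kappa,\quad S=3+\kappa,\quad C=\tfrac43S,\quad \Lambda=\tfrac43\kappa\tau,\quad D=x^2+(S-\Omega^2)x+\tau .
$$
Then $\Delta=x^3+Sx^2+\tau x$ and $xD=\Delta-\Omega^2x^2>0$.

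The choice $\delta A=A\upsilon$ brings two simplifications. The electric terms in the first line of (28) become $-\frac12\Omega^2x^2\upsilon'^2+\frac12\Omega m(A\upsilon^2)'$, and the total derivative integrates to zero. Also, (29) collapses to $-\Delta'u=2\tau\zeta+\frac23\kappa x\eta$.

By the Cauchy-Schwarz inequality, $\frac12\upsilon^2\le6\zeta^2+\frac13\eta^2$, and likewise for the derivatives. So the $k^2$ term is strictly positive, and the rest of the integrand is at least
$$
xD\big(6\zeta'^2+\tfrac13\eta'^2\big)-\frac{4\tau^2\Delta''}{\Delta'^2}\zeta^2+2\Lambda\Big(\frac x{\Delta'}\Big)'\zeta\eta+\Big[\frac{\Lambda^2x(Sx+\tau)}{2\tau^2\Delta'^2}-\frac h3\Big]\eta^2 . \tag{30}
$$

The boundary term of (28) equals the integral of the derivative of
$$
6Cx\,\zeta^2-\frac{2\Lambda x}{\Delta'}\zeta\eta+\tfrac13xh\,\eta^2 .
$$
Add this derivative to (30), and complete the squares in $\zeta'$ and $\eta'$. The remainder is
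$$
\begin{aligned}
{\cal R}={}&\Big[6C-\frac{4\tau^2\Delta''}{\Delta'^2}-\frac xD\Big(6C^2+\frac{3\Lambda^2}{\Delta'^2}\Big)\Big]\zeta^2+\frac{2\Lambda x(C+h)}{D\Delta'}\zeta\eta\\
&+\frac xD\Big[\frac{D-h^2}3+\frac{\Lambda^2J}{6\Delta'^2}\Big]\eta^2,\qquad J=\frac{3(Sx+\tau)D}{\tau^2}-1 .
\end{aligned}
$$
For $\kappa\le1$ we have $D\ge h^2$, as one sees by comparing coefficients of $x$. Dropping $D-h^2$ and minimizing over $\eta$ gives
$$
{\cal R}\ge6C\zeta^2\Big[1-t_1-\frac{Cx}D(1+t_2+t_3)\Big], \tag{31}
$$
where
$$
t_1=\frac{\tau^2\Delta''}{2S\Delta'^2},\qquad t_2=\frac{(1+h/C)^2}J,\qquad t_3=\frac{\kappa^2\tau^2}{2S^2\Delta'^2}.
$$

To bound these uniformly in $\kappa$, put $\xi=Sx/\tau$ and $n=\tau/S^2$. For $0<\kappa\le1$ we have $\frac3{16}\le n\le\frac29$, $\Omega^2/S\le\frac18$ and $\kappa/S\le\frac14$. Therefore
$$
\begin{aligned}
\Delta'/\tau&=1+2\xi+3n\xi^2\ge(1+\tfrac53\xi)(1+\tfrac13\xi),\\
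\Delta''/2S&=1+3n\xi\le(1+\tfrac13\xi)^2,\\
D/\tau&\ge d\equiv1+\tfrac78\xi+\tfrac3{16}\xi^2,\\
1+h/C&\le\tfrac43(1+\tfrac18\xi),\\
J&\ge3(1+\xi)d-1\ge2(1+\tfrac52\xi)(1+\tfrac18\xi)^2 .
\end{aligned}
$$
These imply
$$
t_1\le\frac1{(1+\frac53\xi)^2},\qquad\frac{Cx}D\le\frac{4\xi}{3d},\qquad t_2+t_3\le\frac{\frac89+\frac1{32}}{1+\frac52\xi}<\frac1{1+\frac52\xi}.
$$
The bracket in (31) is thus at least
$$
1-\frac1{(1+\frac53\xi)^2}-\frac{4\xi(2+\frac52\xi)}{3d(1+\frac52\xi)}=\frac{\xi\,\big[1060\,\xi(1+\xi)(1-\xi)^2+576+500\xi+110\xi^3+65\xi^4\big]}{864\,d\,(1+\frac53\xi)^2(1+\frac52\xi)},
$$
which is nonnegative.

Hence $\Theta=0$. Then $u=0$ by (29) and $b=0$ by the $u$ equation, so the static mode is pure gauge. This excludes growing sound modes and completes the proof. For one angular momentum,
$$
\boxed{\ \text{the theory (2) has a growing mode}\quad\Longleftrightarrow\quad(2\pi j/s)^2>\kappa_* .\ } \tag{32}
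$$

## 5 Conclusions

Concavity of the entropy overestimates how fast a near-extremal D3-brane can spin, however the angular momentum is distributed among the three planes. With one angular momentum, $j/N^2T^3=2\pi\sqrt\kappa\,(1+\kappa)^2/(2+\kappa)^3$, and the two limits compare as follows.

| | $\kappa$ | $j/s$ | $j/N^2T^3$ |
|---|---|---|---|
| Thermodynamic limit [1] | $2$ | $0.23$ | $1.25$ |
| Dynamical limit (32) | $\kappa_*\in(0.91,0.92)$ | $0.15$ | $0.89$ |

Thermodynamics misses the instability because $(2,0,0)$ is not a root of $SO(6)$, so no conserved density has the quantum numbers of the bar mode. The singularity with exponent $1/2$ lies on a branch which is already unstable.

At $\kappa_*$ the thermodynamic functions of the uncondensed phase are analytic, and what diverges is a scalar correlation length. The zeros of ${\cal W}$ are poles of the retarded correlator of ${\rm tr}\,Z_1^2$. By (10) and (15), the static pole at $k^2=4\lambda_1$ gives a correlation length proportional to $(\kappa_*-\kappa)^{-1/2}$, and the relaxation time grows as its square. This is the kind of signal that [1] proposed to look for, though it appears well inside the thermodynamic boundary.

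Several questions remain open. We have proved the absence of growing modes, which is weaker than nonlinear stability, and it does not exclude decay by the emission of branes [25]. Fields outside (2) could lower the limit further in ten dimensions, but cannot raise it. With several angular momenta, (12) is a sufficient condition for instability and not the exact boundary. We have also not determined the order of the transition or the endpoint of the instability. The hairy solutions of [13–15] are the natural place to start.
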